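# Bargaining as Near Optimal Control in Two-Sided Queues with Strategic Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ride-hailing platforms balance drivers and riders by adjusting prices and assigning matches. We ask how much is lost when both tasks are left to the agents. Agents with private costs arrive at rate $\eta$, choose a queue, and pay for waiting. The platform introduces compatible agents at random, at a speed $\rho$, and they bargain over whether to match and at what price. We assume that entry into each queue stays positive. On any compatibility graph with smooth supply and demand, we prove that *every* symmetric perfect public equilibrium loses $O(\eta/\rho+\rho^2/\eta)$ welfare relative to the fluid bound. At $\rho=\eta^{2/3}$ the loss is $O(\eta^{1/3})$. A planner who sees all private costs and makes all decisions cannot improve this order. Without any smoothness, and with matches of any size, a suitable speed keeps every equilibrium loss within $O(\log\eta)$ times one plus the planner's loss. For a profit maximizing platform facing smooth choices, static prices with negotiated side payments attain the probabilistic fluid profit up to $O(\eta^{1/3})$. Earlier policies with this rate use dynamic prices and compulsory matches.

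## 1. Introduction

Drivers on a ride-hailing platform choose which trips to be available for, turn down matches, and wait for better terms. Riders do the same. Varma, Castro and Maguluri (2020) studied what such behavior costs in a two-sided queue. They showed that dynamic pricing and max-weight matching lose $O(\eta^{1/3})$ in a market of size $\eta$. However, their servers are strategic only when choosing a queue. Afterwards, servers wait as long as required and accept any match. The platform also selects among their equilibria.

We consider the case where agents on both sides make every decision. They choose whether and where to enter, which matches to accept, what to pay, and when to give up. The platform only makes introductions, and we evaluate it at its worst equilibrium.

It is not clear that such a market is even asymptotically efficient. Bargaining among finitely many agents can produce mismatch and delay (Elliott and Nava 2019), since each departure changes the position of those who remain. Continuum models remove this effect, but they also remove the fluctuations that cause the $\eta^{1/3}$ loss. We show that, at the right speed, the finite market handles these fluctuations as well as an optimal controller, up to a constant factor.

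### 1.1. Main Contributions

Our main result, Theorem 1, bounds the welfare loss of every equilibrium. Equilibria may be mixed and may depend on the whole history of entries and matches. We do not assume that a steady state exists. In the smooth two-sided case, the bound is
$$O\left(\frac{\eta}{\rho}+\frac{\rho^2}{\eta}\right).$$
It holds for any compatibility graph and any positive bargaining powers, with no resource pooling condition. To choose the best speed, $\rho=\eta^{2/3}$, the platform only needs to know the size of the market.

We then compare equilibria with a fully informed planner (Theorem 2 and Corollary 2). In the smooth case, the planner also loses $\Omega(\eta^{1/3})$. For arbitrary cost distributions and multi-way matches, the equilibrium loss at a suitable speed is $O((1+L^\star)\log\eta)$, where $L^\star$ is the planner's loss.

Finally, we turn to profit (Theorem 3). The platform posts its fluid prices, never updates them, and permits side payments. Every equilibrium then earns the probabilistic fluid value of Varma et al. (2020) up to $O(\eta^{1/3})$.

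The proof does not compute any equilibrium. Because an agent can always wait, her continuation value is nearly a supermartingale. This bounds the price impact of one arrival in terms of the dispersion of prices. A welfare identity bounds the dispersion in terms of the price impact. Together, the two bounds give the optimal exponent.

### 1.2. Literature Review

**1.2.1. Two-Sided Queues.** Gurvich and Ward (2014) study centralized control of multi-way matching queues. Varma et al. (2023) add pricing on bipartite graphs. They obtain a loss of $O(\eta^{1/2})$ with fluid prices and $O(\eta^{1/3})$ with dynamic prices. Varma et al. (2020), our starting point, add strategic queue choice and randomized prices. For adversarially selected equilibria they prove a fluid upper bound and leave the stochastic analysis open. Yang et al. (2025) treat unknown supply and demand. The platform makes the matches in all of these papers.

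**1.2.2. Dynamic Pricing.** The exponent $1/3$ appears for a single server queue in Kim and Randhawa (2018). The underlying square-root trade-off goes back to Berry and Gallager (2002). Qu and Varma (2026) prove lower bounds for a single queue under general arrival control. The order of our lower bound is therefore familiar. We include a proof because our planner has more information and more actions. Chen and Hu (2020) and Cashore et al. (2022) allow forward-looking agents, with prices set by the platform.

**1.2.3. Matching and Bargaining.** Our protocol follows Rubinstein and Wolinsky (1985) and Gale (1987). Satterthwaite and Shneyerov (2007) and Lauermann (2013) prove convergence to competitive outcomes. The closest result to ours is that of Shneyerov and Wong (2010), who prove that steady-state equilibria converge at a rate linear in the time between meetings. They allow private information during bargaining, which we do not. These convergence results concern a continuum of agents, as does the nonstationary model of Manea (2017). We borrow from this literature the idea that feasibility and small unexploited surplus imply efficiency.

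For finite populations, Abreu and Manea (2012) and Elliott and Nava (2019) exhibit inefficient Markov equilibria. Taylor (1995), Coles and Muthoo (1998) and Roşu (2009) analyze markets for one good with random arrivals. We know of no earlier efficiency rate for bargaining in networks with random arrivals. Our result is a dynamic counterpart to the rate optimality of the static double auction (Satterthwaite and Williams 2002).

**1.2.4. Queueing Games.** Selfish waiting is usually inefficient (Naor 1969, Baccara et al. 2020), although a suitable discipline can correct it in a single queue (Hassin 1985). Our analysis uses the drift method (Eryilmaz and Srikant 2012), applied to equilibrium values. Bounding individual influence by a variance is in the spirit of Fudenberg et al. (1998).

### 1.3. Notation

We write $[n]=\{1,\dots,n\}$, $\|\cdot\|$ for the maximum norm, and $\|\cdot\|_1$ for the $\ell_1$ norm. A set $a\subseteq[n]$ is identified with its indicator vector, and $e_\ell$ is a unit vector. The positive constants $c$ and $C$ may change between lines. They depend on the market primitives, but not on $\eta$, $\rho$, the accuracy parameter $\gamma$, or the equilibrium. A term $o(1)$ vanishes as the horizon $T\to\infty$ with everything else fixed.

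## 2. Model

Time is continuous. There are $n$ queues, initially empty, with lengths $q\in\mathbb Z_+^n$. An agent in queue $\ell$ pays $h_\ell>0$ per unit time. Let $\underline h=\min_\ell h_\ell$.

**Matches.** A family $\mathcal A$ of nonempty subsets of $[n]$ lists the feasible matches, and $A=|\mathcal A|$. Match $a$ removes one agent from each queue in $a$ and creates a transferable reward $r_a\in\mathbb R$. Every singleton $\{\ell\}$ belongs to $\mathcal A$, and we write $r_\ell$ for its reward. It represents a *fallback*, such as driving home empty or paying for a taxi. The market is *two-sided* if the queues split into server and customer queues, each agent can join only one side, and all other matches are server-customer pairs.

**Arrivals.** Agents arrive as a Poisson process of rate $\eta$. Each privately draws an i.i.d. cost vector $\theta\in(-\infty,\infty]^n$. She either stays out and receives zero, or joins a queue $\ell$ at the sunk cost $\theta_\ell$. In Varma et al. (2020), for example, a type $i$ server's cost $\theta_\ell$ is her outside option plus a detour penalty $c_{i\ell}$. A customer's cost in his own queue is minus his valuation. Define
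$$H(p)=\mathbb E\max\Big\{0,\ \max_\ell\,(p_\ell-\theta_\ell)\Big\},$$
which we assume is finite. It is convex, nondecreasing and 1-Lipschitz. If places in the queues are worth $p$, the possible vectors of joining probabilities form the subdifferential $\partial H(p)$.

**Meetings.** The platform chooses a speed $\rho$. Meetings for match $a$ occur at rate
$$m_a=\rho\min_{\ell\in a}q_\ell .$$
Each meeting draws one agent uniformly from each queue in $a$. The agent from queue $\ell$ becomes the proposer with a fixed probability $\beta_{a\ell}>0$. She either passes or proposes a division of $r_a$, and the others respond in a fixed order. If all accept, they leave with their shares. Otherwise all keep waiting. An entrant's payoff is her share minus her entry and waiting costs.

Fix numbers
$$\underline u_\ell<r_\ell,\qquad \bar u_\ell\ge\max_{a\ni\ell}\Big(r_a-\sum_{j\in a\setminus\{\ell\}}\underline u_j\Big).$$
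Let $\mathcal B=\prod_\ell[\underline u_\ell,\bar u_\ell]$, and let $D$ be its longest side. Throughout, $\rho\ge\rho_0:=\max_\ell h_\ell/(r_\ell-\underline u_\ell)$. Shares are capped by a constant larger than every $\bar u_\ell$. The cap makes expected payoffs well defined and never binds.

**Assumption 1.** *There is $\underline\lambda>0$ such that $\lambda_\ell\ge\underline\lambda$ for all $\ell\in[n]$, $p\in\mathcal B$ and $\lambda\in\partial H(p)$.*

This holds if $\theta$ has full support, or if each queue has a small captive population. It implies
$$H(p)-H(p')\ge\underline\lambda\,\|p-p'\|_1\qquad\text{for } p'\le p\text{ in }\mathcal B. \tag{1}$$
We maintain it until Section 6, where the platform's design ensures it.

**Equilibrium.** The *public history* $\sigma$ is the sequence of past events. An event is an entry into a queue $\ell$, written $+\ell$, or a completed match $a$. A *public strategy profile* specifies entry as a function of $(\sigma,\theta)$. It specifies bargaining behavior as a function of $\sigma$, the agent's queue, and the play so far in the current meeting. Randomization is allowed.

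**Definition 1 (Equilibrium).** An equilibrium is a public strategy profile that is optimal for every agent at every decision, after every public history. Deviations may use private information.

These are the symmetric perfect public equilibria. They include all symmetric Markov perfect equilibria. They exclude punishments based on identities or past rejected offers, which can sustain noncompetitive outcomes in other models (Rubinstein and Wolinsky 1990).

Let $U_\ell(\sigma)$ be the continuation value of an agent waiting in queue $\ell$, with $U_\ell=\underline u_\ell$ if the queue is empty. For an event $e$, let $\Delta_ef(\sigma)=f(\sigma e)-f(\sigma)$. Define
$$p_\ell=U_\ell+\Delta_{+\ell}U_\ell,\qquad s_a=r_a-\langle a,U\rangle .$$
Thus $p_\ell$ is the value of joining queue $\ell$, and $s_a$ is the surplus of match $a$. Let $\eta\lambda_\ell(\sigma)$ and $x_a(\sigma)$ be the rates of entries and completed matches.

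**Proposition 1.** *An equilibrium exists. In every equilibrium and at every history, $U\in\mathcal B$,*
$$\lambda\in\partial H(p),\qquad x_a\in[0,m_a],\qquad x_as_a=m_as_a^+, \tag{2}$$
*and, whenever $q_\ell\ge1$,*
$$h_\ell=\eta\sum_j\lambda_j\Delta_{+j}U_\ell+\sum_a x_a\Big(1-\frac{a_\ell}{q_\ell}\Big)\Delta_aU_\ell+\sum_{a\ni\ell}\frac{m_a}{q_\ell}\beta_{a\ell}s_a^+ . \tag{3}$$

**Objective.** Welfare is the sum of rewards minus entry and waiting costs. Our benchmark is a *planner* who observes each $\theta$ on arrival, dictates entry, and makes any feasible matches at any time, without waiting for meetings. The planner cannot see the future. We evaluate expected welfare per unit time by its limit superior for a planner and by its limit inferior for an equilibrium.

## 3. A Fluid Model

We state the fluid problem in its dual form:
$$W^\star=\min_{p\in\mathcal P}H(p),\qquad \mathcal P=\{p:\langle a,p\rangle\ge r_a\ \ \forall a\in\mathcal A\}.$$
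If $p\in\mathcal P$, then the coordinatewise minimum $p\wedge\bar u$ lies in $\mathcal P\cap\mathcal B$, by the choice of $\bar u$. Hence there is a minimizer $p^\star\in\mathcal P\cap\mathcal B$, which is a vector of competitive prices.

### 3.1. An Upper Bound and the Spread of Prices

**Proposition 2.** *No planner achieves welfare above $\eta W^\star$.*

**Definition 2 (Loss).** The loss $L$ of an equilibrium is $\eta W^\star$ minus its welfare. The optimal loss $L^\star$ is the infimum of the same difference over all planner policies.

Both losses depend on how sharply the fluid problem determines prices. Define
$$d(\gamma)=\operatorname{diam}\{p\in\mathcal P\cap\mathcal B:H(p)\le W^\star+\gamma\},\qquad B(\gamma)=\int_\gamma^1\frac{d(t)+t}{t^2}\,dt ,$$
where the diameter is in the maximum norm. We call the market *regular* if $d(\gamma)=\Theta(\sqrt\gamma)$ as $\gamma\to0$.

**Proposition 3.** *In a two-sided market, write $H=H_1+H_2$ for the server and customer terms. Let $v$ equal $1$ on server queues and $-1$ on customer queues. Suppose that $p^\star_\ell>r_\ell$ for all $\ell$, that $H_2$ is strongly convex in the customer prices near $p^\star$, and that $t\mapsto H(p^\star+tv)$ is $C^2$ near zero. Then the market is regular.*

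The last two conditions hold when supply and demand curves are smooth and demand has nonzero slope. Servers may be indifferent between queues, since moving along $v$ does not change their ranking of the queues.

## 4. Asymptotic Optimality of Every Equilibrium

Let $b=\eta/\rho$. Slower meetings keep more agents waiting, so $b$ measures the thickness of the market.

**Theorem 1.** *There is a constant $K$, depending only on the primitives, with the following property. If $\gamma\in(0,1/2]$ and $b\ge KB(\gamma)$, then every equilibrium satisfies*
$$L\le K(b+\eta\gamma).$$

**Corollary 1.** *Let $b$ exceed a sufficiently large constant. If $d(\gamma)=O(\gamma^\alpha)$ with $0\le\alpha<1$, every equilibrium has $L\le C(b+\eta b^{-1/(1-\alpha)})$. In particular, in a regular market,*
$$L\le C\Big(\frac\eta\rho+\frac{\rho^2}{\eta}\Big),$$
*which is $O(\eta^{1/3})$ at $\rho=\eta^{2/3}$. If $d(\gamma)=O(\gamma)$, then $L\le C(b+\eta e^{-cb})$.*

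The case $\alpha=0$ applies to every market and gives $O(\sqrt\eta)$ at $\rho=\sqrt\eta$.

*Proof sketch.* Consider a regular market. Let $\delta$ be the typical jump of $U$, and $\epsilon$ its typical distance from $p^\star$. By (3), the upward drift of $U_\ell$ is at most $h_\ell$, plus a correction for matches involving the agent herself. She meets others at rate $O(\rho)$, so the correction is $O(\rho\delta)$.

A process with this drift can stay within $\epsilon$ of a point only if its quadratic variation satisfies $\eta\delta^2\lesssim\epsilon(1+\rho\delta)$. On the other hand, welfare accounting gives $L/\eta+\epsilon^2\lesssim\delta+1/\rho$. Eliminating $\epsilon$ gives $\delta\lesssim1/\rho+(\rho/\eta)^2$. The full proof is in Appendix C. $\square$

We now state the four lemmas behind the proof. Fix an equilibrium with $b\ge1$. Let $\mathbb E_T[f]=T^{-1}\mathbb E\int_0^Tf(\sigma_t)\,dt$, and let $L_T$ be $\eta W^\star$ minus the expected welfare per unit time on $[0,T]$.

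Equilibrium values need not lie in $\mathcal P$. For $u\in\mathcal B$, we therefore define
$$S(u)=\max_a\,(r_a-\langle a,u\rangle)^+,\qquad G(u)=H(u)+2S(u)-W^\star .$$
The point $\hat u=(u+S(u)\mathbf 1)\wedge\bar u$ lies in $\mathcal P\cap\mathcal B$ and satisfies $0\le\hat u-u\le S(u)\mathbf 1$. Hence
$$G(u)\ge S(u)+\big(H(\hat u)-W^\star\big)\ge0. \tag{4}$$
The average unexploited surplus, price error and price impact are
$$\bar s=\mathbb E_T[S(U)],\qquad \bar g=\mathbb E_T[G(U)],\qquad \delta=\mathbb E_T\|p-U\| .$$

**Lemma 1.** *We have $\mathbb E\|q_T\|_1=o(T)$, and*
$$L_T\ge\mathbb E_T\Big[\langle h,q\rangle+\sum_ax_a\big(\langle a,p^\star\rangle-r_a\big)\Big]-o(1), \tag{5}$$
$$L_T/\eta+\bar g\le2\bar s+\delta+o(1). \tag{6}$$

Next, queues are rarely short. Let $\mu=\underline\lambda b/A$. Call a history *thin* if $q_\ell\le\mu/2$ for some $\ell$, and *thick* otherwise. Let $\tau=\mathbb E_T[\mathbf 1_{\rm thin}]$.

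**Lemma 2.** *We have $\tau\le ne^{-\mu/8}+o(1)$.*

The generator of the public history is $\mathcal Lf=\eta\sum_j\lambda_j\Delta_{+j}f+\sum_ax_a\Delta_af$. Define
$$Z_\ell=\sum_{a\ni\ell}\frac{x_a}{q_\ell}\Delta_aU_\ell,\qquad Y_\ell=h_\ell+|Z_\ell|\mathbf 1_{\rm thick}+AD\eta\,\mathbf 1_{\rm thin},\qquad \bar y=\sum_\ell\mathbb E_T[Y_\ell],$$
with $Z_\ell=0$ if $q_\ell=0$. The term $Z_\ell$ measures how much one agent moves the market by holding out.

**Lemma 3.** *We have $\mathcal LU_\ell\le Y_\ell$ at every history, and $\bar s\le C(\bar y/\rho+\tau)+o(1)$.*

The last lemma is the main step. It bounds the influence of one agent by an arbitrarily small multiple of the price error, plus friction terms.

**Lemma 4.** *There is a constant $C_1$ such that, for all $\kappa\in(0,1]$ and $\gamma\in(0,1/2]$ with $b\ge C_1B(\gamma)/\kappa$,*
$$\bar y/\rho+\delta\le C_1\big(1/\rho+\kappa(\gamma+\bar g)+b\tau\big)+o(1).$$

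## 5. Lower Bounds

The function $d$ also limits what a planner can achieve.

**Theorem 2.** *If $\gamma>0$ satisfies*
$$\frac{d(\gamma)}{\gamma}\ge\frac{8}{\underline\lambda}\Big(1+\frac{4\eta\gamma}{\underline h}\Big),$$
*then $L^\star\ge\eta\gamma$.*

**Corollary 2.** *The following hold for all large $\eta$.*

1. *If $d(\gamma)=\Theta(\gamma^\alpha)$ with $0\le\alpha<1$, then $L^\star=\Theta(\eta^{(1-\alpha)/(2-\alpha)})$. At $\rho=\eta^{1/(2-\alpha)}$, every equilibrium satisfies $L\le CL^\star$. In a regular market both losses are $\Theta(\eta^{1/3})$.*
2. *In every market there is a speed at which every equilibrium satisfies $L\le C(1+L^\star)\log\eta$.*

For large $b$, (5) and Lemma 2 also give $L\ge cb$. In a large regular market, every equilibrium therefore loses $\Theta(\eta/\rho)$ throughout the range $\rho_0\le\rho\le\eta^{2/3}$. The linear rate known from continuum models persists until the loss reaches the order of the planner's own loss.

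## 6. Profit with Static Prices

Suppose now that the platform collects the rewards $r_a$. It shows each arrival a price vector $z$, drawn independently from a distribution $\nu$, and pays her $z_\ell$ if she joins queue $\ell$. A customer's fare is a negative payment. In our notation, and with fallbacks allowed, the probabilistic fluid problem of Varma et al. (2020) is
$$\Pi^\star=\max\Big\{\sum_ar_a\chi_a-\mathbb E_\nu\langle z,\lambda(z)\rangle\ :\ \mathbb E_\nu\lambda(z)=\sum_a\chi_a a,\ \ \chi\ge0,\ \ \lambda(z)\in\partial H(z)\Big\}.$$
We replace Assumption 1 by a local condition.

**Assumption 2.** *There is an optimal solution $(\nu^\star,\chi^\star)$ in which $\nu^\star$ has finite support and $H$ is $C^3$ near each support point. At $p=0$, the function $\tilde H(p)=\mathbb E_{\nu^\star}H(z+p)$ has a strictly positive gradient $\lambda^\star$ and a positive definite Hessian $\Lambda$.*

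This excludes a positive mass of servers who are exactly indifferent between queues. Varma et al. (2020) allow such ties and break them in the platform's favor.

Let $\mathcal A^\star=\{a:\chi^\star_a>0\}$ and fix a small $\varepsilon>0$. The platform uses the following static policy.

- It draws prices from $\nu^\star$, regardless of the queue lengths.
- It holds meetings at speed $\rho=\eta^{2/3}$.
- It charges a fee $\varepsilon$ for each completed match outside $\mathcal A^\star$.

Agents in a meeting thus divide $0$ if $a\in\mathcal A^\star$ and $-\varepsilon$ otherwise. Their shares are side payments.

**Theorem 3.** *Under Assumption 2, for every sufficiently small fixed $\varepsilon$, every equilibrium of this policy has long-run average profit at least $\eta\Pi^\star-O(\eta^{1/3})$. Its long-run average queue length is $O(\eta^{1/3})$.*

The guarantee is therefore unchanged if the platform also pays a linear holding cost, as in the net profit objective of Varma et al. (2020).

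## 7. Conclusion

We showed that the optimal order of loss in a two-sided queue can be reached without central pricing or compulsory matching. Random introductions at the right speed suffice in every equilibrium. The same argument covers multi-way matches and nonsmooth markets, and it gives a static policy for profit.

Several questions remain. We match the order of the optimal loss but not its constant. Our bound weakens when $\rho$ exceeds $\eta^{2/3}$, and we do not know whether faster markets actually have worse equilibria. Finally, private information in our model is sunk at entry. Private waiting costs would require an analysis of bargaining under incomplete information.

## Appendix A. Proof of Proposition 1: Equilibrium

We first justify the description of entry. The joining probabilities obtained from optimal choices at $p$, over all tie-breaking rules, form a compact convex set. Its support function in direction $v$ is the expected maximum of $v_\ell$ over the optimal choices, where staying out counts as zero. By dominated convergence this is the directional derivative of $H$ at $p$. So the set is $\partial H(p)$.

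**Necessary conditions.** An agent can decline every other match and take her first fallback, which arrives at rate $\rho$. Thus $U_\ell\ge r_\ell-h_\ell/\rho\ge\underline u_\ell$.

Every participant can block a match. Hence, almost surely, a completed match gives each participant at least her current value. A share in queue $\ell$ is therefore at most $r_a-\sum_{j\in a\setminus\{\ell\}}\underline u_j\le\bar u_\ell$. So $U\in\mathcal B$.

Fix a meeting and its proposer. The participants' expected gains over their current values are nonnegative, and they sum to $s_a$ times the probability of agreement.

If $s_a\le0$, all gains are zero, and if $s_a<0$ there is no agreement. If $s_a>0$, backward induction shows that offering every responder slightly more than her value leads to acceptance. The proposer therefore gains at least $s_a$. It follows that agreement is certain, the proposer gains exactly $s_a$, and the responders gain zero. This proves (2).

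A given agent in queue $\ell$ attends meetings for $a\ni\ell$ at rate $m_a/q_\ell$, with expected gain $\beta_{a\ell}s_a^+$. Match $a$ is completed without her at rate $x_a(1-a_\ell/q_\ell)$. Conditioning on the next event gives (3).

**Existence.** We use the theorem of Glicksberg (1952). A correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point if it has a closed graph and nonempty convex values.

Consider all families $(U(q),\lambda(q),x(q))_{q\in\mathbb Z_+^n}$ with $U(q)\in\mathcal B$, $\lambda(q)\in[0,1]^n$ and $x_a(q)\in[0,m_a(q)]$. This set is compact and convex in the product topology.

Update $\lambda(q)$ to any point of $\partial H(p(q))$, and $x_a(q)$ to any maximizer of $xs_a(q)$ on $[0,m_a(q)]$. If $q_\ell=0$, set the new $U_\ell(q)$ to $\underline u_\ell$. Otherwise set it to the normalized weighted average of these values:

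| Value | Weight |
|---|---|
| $U_\ell(q+e_j)$, for each $j$ | $\eta\lambda_j$ |
| $U_\ell(q-a)$, for each $a\le q$ | $x_a(1-a_\ell/q_\ell)$ |
| $U_\ell(q)+\beta_{a\ell}s_a^+$, for each $a\ni\ell$ other than $\{\ell\}$ | $m_a/q_\ell$ |
| $\max\{U_\ell(q),r_\ell\}-h_\ell/\rho$ | $\rho$ |

Each value lies in $[\underline u_\ell,\bar u_\ell]$, and the total weight is at least $\rho$. This update is therefore continuous and stays in $\mathcal B$. The other two updates have closed graphs and nonempty convex values. So a fixed point exists, and it satisfies (2) and (3).

Let arrivals choose optimally, breaking ties according to $\lambda$. Let responders accept exactly the shares that are at least their values. Let proposers offer the responders their values with probability $x_a/m_a$, and pass otherwise.

For one agent, consider the process $U_\ell(q_t)-h_\ell t$, frozen on her departure at her share minus her waiting cost. Under any strategy, a meeting that she attends raises this process by at most $\beta_{a\ell}s_a^+$ in expectation. By (3) it is a supermartingale, and it is a martingale if she conforms.

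A strategy with infinite expected waiting time has payoff $-\infty$. Any other strategy earns at most $U_\ell$, by optional stopping. If she conforms, the martingale property and boundedness of $U$ show that her expected waiting time is finite, so she earns exactly $U_\ell$. Each prescribed action is optimal given these values. Hence the profile is an equilibrium. $\square$

## Appendix B. Fluid Model

### B.1. Proof of Proposition 2

Under any policy, $\mathbb E\|q_t\|_1\ge\mathbb E\|q_T\|_1-\eta(T-t)$ for $t\le T$. Since $q_0=0$, integration gives
$$\int_0^T\mathbb E\|q_t\|_1\,dt\ge\frac{(\mathbb E\|q_T\|_1)^2}{2\eta}. \tag{7}$$

**Lemma 5.** *Let $V:\mathbb Z_+^n\to\mathbb R$ be Lipschitz, with $V(q)-V(q-a)\ge r_a$ whenever $a\le q$. Put $\nabla^+_\ell V(q)=V(q+e_\ell)-V(q)$. Then the welfare of any planner is at most*
$$\sup_q\Big\{\eta H(\nabla^+V(q))-\tfrac12\langle h,q\rangle\Big\}.$$

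*Proof.* Consider cumulative welfare plus $V(q_t)$. A match cannot increase this sum. An arrival increases it by at most $H(\nabla^+V(q))$ in conditional expectation. So expected welfare on $[0,T]$ is at most
$$\mathbb E\int_0^T\big(\eta H(\nabla^+V(q_t))-\langle h,q_t\rangle\big)dt+V(0)-\mathbb EV(q_T).$$
By (7), half of the waiting cost absorbs the last two terms, up to a constant independent of $T$. Divide by $T$. $\square$

Proposition 2 follows by taking $V(q)=\langle p^\star,q\rangle$. $\square$

### B.2. Proof of Proposition 3

By (1), every queue $\ell$ belongs to a constraint that is tight at $p^\star$. By hypothesis this constraint is a pair $a=\{\ell,j\}$, so $p_\ell^\star=r_a-p_j^\star<\bar u_\ell$. Thus $p^\star+tv\in\mathcal P\cap\mathcal B$ for small $|t|$. The function $H(p^\star+tv)$ is $C^2$ and has a local minimum at zero, so it is at most $W^\star+Ct^2$ there. Hence $d(\gamma)\ge c\sqrt\gamma$ for small $\gamma$.

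Conversely, let $p\in\mathcal P\cap\mathcal B$ satisfy $H(p)\le W^\star+\gamma$, with $\gamma\le1$. After shrinking $p-p^\star$ by a fixed factor, we may assume that $p$ lies in the region of strong convexity. Since $H((p+p^\star)/2)\ge W^\star$, each customer coordinate of $p-p^\star$ is $O(\sqrt\gamma)$.

For a server queue $i$, let $f_i(p)$ be the maximum of $r_i$ and of $r_{\{i,j\}}-p_j$ over compatible $j$. Lowering $p_i$ to $f_i(p)$ preserves feasibility. By (1), $0\le p_i-f_i(p)\le\gamma/\underline\lambda$ and $p_i^\star=f_i(p^\star)$. So the server coordinates of $p-p^\star$ are also $O(\sqrt\gamma)$. $\square$

## Appendix C. Proof of Theorem 1: Asymptotic Optimality

The number of public events by time $T$ is at most twice the number of arrivals. Dynkin's formula therefore gives
$$\mathbb E_T[\mathcal Lf]=\frac{\mathbb Ef(\sigma_T)-f(\sigma_0)}{T}$$
whenever $|f|$ grows at most linearly in $\|q\|_1$. For bounded $f$, the right side is $o(1)$.

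### C.1. Proof of Lemma 1

The expected entry cost of an arrival is $\langle\lambda,p\rangle-H(p)$. Hence welfare accrues at rate
$$w=\sum_ax_ar_a-\eta\big(\langle\lambda,p\rangle-H(p)\big)-\langle h,q\rangle .$$
Multiply (3) by $q_\ell$ and sum over $\ell$. Using $\sum_{\ell\in a}\beta_{a\ell}=1$ and (2), we get
$$\langle h,q\rangle=\eta\sum_j\lambda_j\langle q,\Delta_{+j}U\rangle+\sum_ax_a\langle q-a,\Delta_aU\rangle+\sum_ax_a\big(r_a-\langle a,U\rangle\big).$$
For $\Phi=\langle q,U\rangle$, we have
$$\Delta_{+j}\Phi=\langle q,\Delta_{+j}U\rangle+p_j,\qquad \Delta_a\Phi=\langle q-a,\Delta_aU\rangle-\langle a,U\rangle .$$
The last three displays give the identity
$$w=\eta H(p)-\mathcal L\Phi . \tag{8}$$
Also, $H(p)+\langle\lambda,p^\star-p\rangle\le H(p^\star)=W^\star$, so
$$w+\mathcal L\langle p^\star,q\rangle\le\eta W^\star-\langle h,q\rangle-\sum_ax_a\big(\langle a,p^\star\rangle-r_a\big). \tag{9}$$

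Substitute (8) into (9) and average. Since $p$ and $U$ are bounded and $\mathbb E\|q_T\|_1\le\eta T$, the average $\mathbb E_T\langle h,q\rangle$ is bounded in $T$. By (7), $\mathbb E\|q_T\|_1=O(\sqrt T)$.

Both generator terms in (8) and (9) thus have average $o(1)$. Now (9) gives (5), while (8) gives
$$L_T/\eta=W^\star-\mathbb E_TH(p)+o(1)\le W^\star-\mathbb E_TH(U)+\delta+o(1)=2\bar s-\bar g+\delta+o(1).\qquad\square$$

### C.2. Proof of Lemma 2

At every history, $q_\ell$ rises by one at rate at least $\eta\underline\lambda$ and falls by one at rate at most $A\rho q_\ell$. By the usual coupling, it dominates an initially empty $M/M/\infty$ queue with these rates. The length of that queue converges in distribution to a Poisson variable with mean $\mu$. By the Chernoff bound, this variable is at most $\mu/2$ with probability at most $e^{-\mu/8}$. Sum over $\ell$. $\square$

### C.3. Proof of Lemma 3

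Let $R_\ell\ge0$ be the last sum in (3), with $R_\ell=0$ if $q_\ell=0$. If $q_\ell\ge1$, equation (3) reads
$$\mathcal LU_\ell+R_\ell=h_\ell+Z_\ell ,$$
and $|Z_\ell|\le AD\rho\le AD\eta$. If $q_\ell=0$, the history is thin and only an entry into $\ell$ changes $U_\ell$, so $\mathcal LU_\ell\le D\eta$. In both cases $\mathcal LU_\ell+R_\ell\le Y_\ell$. Averaging gives $\sum_\ell\mathbb E_TR_\ell\le\bar y+o(1)$.

At a thick history, take any match $a$ and a shortest queue $\ell\in a$. Then $m_a/q_\ell=\rho$, so $R_\ell\ge\rho\beta_{a\ell}s_a^+$. Thus $S(U)\le(C/\rho)\sum_\ell R_\ell$ at thick histories. At thin histories, use that $S$ is bounded on $\mathcal B$. $\square$

### C.4. Proof of Lemma 4

*Step 1 (Test functions).* For $y\in[\underline u_\ell,\bar u_\ell]$, let
$$g_\ell(y)=\min\{G(u):u\in\mathcal B,\ u_\ell=y\}.$$
This function is nonnegative by (4). It is 3-Lipschitz, since $G$ is 3-Lipschitz in each coordinate. Choose $\varphi_\ell$ with
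$$\varphi_\ell''=\frac1{\gamma+g_\ell},\qquad \varphi_\ell'(\bar u_\ell)=0 .$$
Then $-J\le\varphi_\ell'\le0$, where $J=\max_\ell\int_{\underline u_\ell}^{\bar u_\ell}dy/(\gamma+g_\ell(y))$.

If $G(u)\le t$, then (4) gives $H(\hat u)\le W^\star+t$ and $0\le\hat u-u\le t\mathbf 1$. The set $\{g_\ell\le t\}$ therefore has length at most $d(t)+t$. By Fubini's theorem,
$$J\le\int_0^\infty\frac{\min\{d(t)+t,\,D\}}{(\gamma+t)^2}\,dt\le\frac{d(\gamma)+\gamma}{\gamma}+B(\gamma)+D .$$
The part of $B(\gamma)$ over $[\gamma,2\gamma]$ is at least $(d(\gamma)+\gamma)/(2\gamma)$, and $B(\gamma)\ge\log2$. So $J\le CB(\gamma)$. For $C_1$ large enough, the hypothesis of the lemma then implies
$$\mu\ge28J/\kappa . \tag{10}$$

*Step 2 (Weighted quadratic variation).* For an event $e$, define the Taylor remainder and its total rate by
$$\Psi_{\ell,e}=\Delta_e\varphi_\ell(U_\ell)-\varphi_\ell'(U_\ell)\Delta_eU_\ell\ge0,\qquad \Gamma_\ell=\eta\sum_j\lambda_j\Psi_{\ell,+j}+\sum_ax_a\Psi_{\ell,a}.$$
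By Lemma 3, together with $Y_\ell\ge0$ and $-J\le\varphi'_\ell\le0$,
$$\mathcal L\varphi_\ell(U_\ell)=\varphi_\ell'(U_\ell)\,\mathcal LU_\ell+\Gamma_\ell\ge-JY_\ell+\Gamma_\ell .$$
Each $\varphi_\ell$ is bounded, so averaging gives
$$\bar\Gamma:=\sum_\ell\mathbb E_T\Gamma_\ell\le J\bar y+o(1). \tag{11}$$

*Step 3 (A single jump).* Fix $\ell$ and $e$. Write $\Delta=|\Delta_eU_\ell|$, $\Psi=\Psi_{\ell,e}$ and $F=\gamma+G(U)$. Since $g_\ell(U_\ell)\le G(U)$ and $g_\ell$ is 3-Lipschitz, we have $\varphi_\ell''\ge1/(F+3\Delta)$ along the jump. Hence $\Delta^2\le2\Psi(F+3\Delta)$. Solving this quadratic inequality gives
$$\Delta\le6\Psi+\sqrt{2\Psi F}\le\frac7\kappa\Psi+\kappa F . \tag{12}$$

*Step 4 (Holding out and price impact).* At a thick history, $q_\ell>\mu/2$. Also $x_a/q_\ell\le\rho$ for $a\ni\ell$. Applying (12) to each match in $Z_\ell$ gives
$$|Z_\ell|\le\frac{14}{\kappa\mu}\Gamma_\ell+A\rho\kappa F .$$
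Therefore
$$\bar y\le\|h\|_1+\frac{14}{\kappa\mu}\bar\Gamma+nA\rho\kappa(\gamma+\bar g)+nAD\eta\tau .$$
By (10) and (11), the second term is at most $\bar y/2+o(1)$. Since $\bar y$ is finite, we obtain
$$\bar y/\rho\le2\|h\|_1/\rho+2nA\kappa(\gamma+\bar g)+2nADb\tau+o(1). \tag{13}$$

Next apply (12) to the event $+\ell$, whose rate is at least $\eta\underline\lambda$. This gives
$$|p_\ell-U_\ell|\le\frac{7\Gamma_\ell}{\kappa\underline\lambda\eta}+\kappa F .$$
Sum over $\ell$ and average. By (10), (11) and $\mu=\underline\lambda\eta/(A\rho)$,
$$\delta\le\frac{\bar y}{4A\rho}+n\kappa(\gamma+\bar g)+o(1).$$
Together with (13), this proves the lemma. None of the constants depends on $\kappa$. $\square$

### C.5. Proof of Theorem 1 and Corollary 1

By Lemmas 3 and 4, there is a constant $C_2\ge1$, independent of $\kappa$, such that
$$2\bar s+\delta\le C_2\big(1/\rho+\kappa(\gamma+\bar g)+b\tau\big)+o(1) \tag{14}$$
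whenever $b\ge\max\{1,C_1B(\gamma)/\kappa\}$. Fix $\kappa=1/(2C_2)$. Since $B(\gamma)\ge\log(1/\gamma)\ge\log 2$, we can choose $K$ so that $b\ge KB(\gamma)$ implies both this condition and $\mu\ge16\log(1/\gamma)$. Lemma 2 then gives
$$b\tau\le C\mu e^{-\mu/8}+o(1)\le Ce^{-\mu/16}+o(1)\le C\gamma+o(1).$$

By (5), $L_T\ge-o(1)$. So (6) gives $\bar g\le2\bar s+\delta+o(1)$. Substitute this into (14) and absorb the resulting term $(2\bar s+\delta)/2$ on the left. We get
$$\max\{\bar g,\ 2\bar s+\delta\}\le C(1/\rho+\gamma)+o(1). \tag{15}$$
By (6) and $\bar g\ge0$, it follows that $L=\limsup_TL_T\le C(b+\eta\gamma)$. Enlarging $K$ proves the theorem.

For the corollary, $d(\gamma)=O(\gamma^\alpha)$ implies $B(\gamma)\le C\gamma^{\alpha-1}$. Take $\gamma=(KC/b)^{1/(1-\alpha)}$. If $d(\gamma)=O(\gamma)$, then $B(\gamma)\le C\log(1/\gamma)$, and we take $\gamma=e^{-b/(KC)}$. In both cases $\gamma\le1/2$ for large $b$. $\square$

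## Appendix D. Lower Bounds

### D.1. Proof of Theorem 2

Write $d=d(\gamma)$ and $k=\underline\lambda d/(8\gamma)$. The hypothesis says that $k-1\ge4\eta\gamma/\underline h$. The level set defining $d$ is compact and convex, so it contains a segment $[p^0-v,\,p^0+v]$ with $\|v\|=d/2$.

Put $M=kd/2$. Let $\psi(y)=y^2/(2M)$ for $|y|\le M$, and $\psi(y)=|y|-M/2$ otherwise. Define
$$V(q)=\langle p^0,q\rangle-\psi(\langle v,q\rangle).$$
This function is concave and Lipschitz, and its gradient $\nabla V$ lies on the segment. Hence
$$V(q)-V(q-a)\ge\langle a,\nabla V(q)\rangle\ge r_a .$$
By concavity, $\nabla^+V\le\nabla V$. Moreover $\nabla^+V\in\mathcal B$, because $|\nabla^+_\ell V-p^0_\ell|\le|v_\ell|$. By (1),
$$H(\nabla^+V(q))\le W^\star+\gamma-\underline\lambda\,\|\nabla V(q)-\nabla^+V(q)\|_1 .$$

Suppose $\|q\|_1\le k-1$. Then $\langle v,q\rangle$ and every $\langle v,q+e_\ell\rangle$ lie in $[-M,M]$. The last norm equals $\sum_\ell v_\ell^2/(2M)\ge d/(4k)=2\gamma/\underline\lambda$. Thus $H(\nabla^+V(q))\le W^\star-\gamma$.

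If instead $\|q\|_1>k-1$, then $\frac12\langle h,q\rangle\ge2\eta\gamma$. In both cases
$$\eta H(\nabla^+V(q))-\tfrac12\langle h,q\rangle\le\eta W^\star-\eta\gamma ,$$
and Lemma 5 completes the proof. $\square$

### D.2. Proof of Corollary 2

An equilibrium exists and a planner can simulate it, so $L^\star\le L$.

For part 1, apply Theorem 2 with $\gamma=c\,\eta^{-1/(2-\alpha)}$ and $c$ small. Corollary 1 gives the matching upper bound at the stated speed.

For part 2, Corollary 1 with $\alpha=0$ gives $L^\star=O(\sqrt\eta)$. So $\gamma=(1+L^\star)/\eta$ lies in $[1/\eta,1/2]$ for large $\eta$. Since $L^\star<\eta\gamma$, the hypothesis of Theorem 2 must fail. Thus $d(\gamma)/\gamma\le C(1+L^\star)$.

For $t\ge\gamma$, shrinking the $t$-level set toward $p^\star$ by the factor $\gamma/t$ maps it into the $\gamma$-level set. Hence $d(t)/t\le d(\gamma)/\gamma$, and $B(\gamma)\le C(1+L^\star)\log\eta$. Take $b=KB(\gamma)$. Then $\rho=\eta/b\ge\rho_0$ for large $\eta$, and Theorem 1 applies. $\square$

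## Appendix E. Proof of Theorem 3: Profit

*Step 1 (The induced market).* The agents play the game of Section 2 with costs $\theta-z$, so $H$ is replaced by $\tilde H$. Their rewards are $0$ on $\mathcal A^\star$ and $-\varepsilon$ elsewhere. In this appendix, $\mathcal P$, $d$, $S$ and $G$ refer to that game, with $\mathcal B=[-2\varepsilon,2n\varepsilon]^n$.

For small $\varepsilon$, Assumption 2 implies Assumption 1 and strong convexity of $\tilde H$ on $\mathcal B$. Since $\lambda^\star=\sum_a\chi_a^\star a$,
$$\tilde H(u)-\tilde H(0)\ge\sum_a\chi_a^\star\langle a,u\rangle+c\|u\|^2\qquad\text{for }u\in\mathcal B .$$
The sum is nonnegative on $\mathcal P$. So $p^\star=0$ and $d(\gamma)=O(\sqrt\gamma)$.

For $a\in\mathcal A^\star$ we have $|\langle a,u\rangle|\le\langle a,u\rangle+2S(u)$. Also $\sum_a\chi^\star_a\le\|\lambda^\star\|_1\le1$. Therefore
$$\sum_a\chi_a^\star|\langle a,u\rangle|+c\|u\|^2\le G(u). \tag{16}$$

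Let $\xi=\eta^{-2/3}$. The bounds below hold for large $\eta$ and then all sufficiently large $T$. Theorem 1 applies with $\gamma=C\xi$. By (15) and the Lipschitz continuity of $G$, we have $\mathbb E_TG(p)=O(\xi)$. By (5),
$$\mathbb E_T\|q\|_1+\sum_{a\notin\mathcal A^\star}\mathbb E_Tx_a=O(\eta\xi). \tag{17}$$
This proves the queue length bound.

*Step 2 (Mean prices).* Let $\bar p=\mathbb E_Tp$, and let $\mathcal V$ be the linear span of $\mathcal A^\star$. By (16), $\mathbb E_T\|p\|^2=O(\xi)$ and $\bar p$ is within $O(\xi)$ of $\mathcal V^\perp$. Since $\lambda=\nabla\tilde H(p)$, Taylor's theorem gives
$$\mathbb E_T\lambda=\lambda^\star+\Lambda\bar p+O(\xi).$$
Averaging $\mathcal Lq$ and using Lemma 1 gives flow balance:
$$\eta\,\mathbb E_T\lambda=\sum_a(\mathbb E_Tx_a)\,a+o(1). \tag{18}$$
By (17) and $\lambda^\star\in\mathcal V$, the vector $\Lambda\bar p$ is within $O(\xi)$ of $\mathcal V$.

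Consider the linear map $u\mapsto(\operatorname{proj}_{\mathcal V}u,\ \operatorname{proj}_{\mathcal V^\perp}\Lambda u)$. Any $u$ in its kernel satisfies $\langle u,\Lambda u\rangle=0$, so the map is injective. Hence $\bar p=O(\xi)$ and $\mathbb E_T\lambda=\lambda^\star+O(\xi)$.

*Step 3 (Profit).* By Taylor's theorem and Step 2, the platform's average payment rate is
$$\eta\,\mathbb E_T\mathbb E_{\nu^\star}\langle z,\nabla H(z+p)\rangle=\eta\,\mathbb E_{\nu^\star}\langle z,\nabla H(z)\rangle+O(\eta\xi).$$
The vector $\chi^\star$ maximizes $\sum_ar_a\chi_a$ subject to $\sum_a\chi_aa=\lambda^\star$ and $\chi\ge0$. By linear programming duality, there is a vector $\zeta$ with $r_a=\langle a,\zeta\rangle$ for all $a\in\mathcal A^\star$. By (17) and (18), the average reward rate is
$$\sum_ar_a\mathbb E_Tx_a=\eta\langle\zeta,\mathbb E_T\lambda\rangle+O(\eta\xi)=\eta\sum_ar_a\chi_a^\star+O(\eta\xi).$$
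The fees are nonnegative. So profit is at least $\eta\Pi^\star-O(\eta\xi)=\eta\Pi^\star-O(\eta^{1/3})$. $\square$
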